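\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\periph}{periph}
\newcommand{\A}{\mathcal{A}}

\title{A Counting Proof of Proportionality for the\\ Solid Coalition Refinement Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider committee elections in which voters rank the candidates, possibly with ties. For this setting, \citet{ALPPR} proved that their Solid Coalition Refinement (SCR) rule is committee monotone and satisfies inclusion proportionality for solid coalitions with the Droop quota. Their proof, like its later extension to matroid constraints, builds a scheme by which the voters pay for the winners. We give a shorter, direct proof that uses no payments. Going backwards through the rounds, we find disjoint coalitions that together account for all winners, and we add up their sizes. The argument works for every tie-breaking method and carries over to feasibility constraints.
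\end{abstract}

\section{Introduction}

The D'Hondt method distributes parliamentary seats one by one, always to the party with the largest ratio $v/(s+1)$, where $v$ counts its voters and $s$ its seats so far. Enlarging the parliament therefore never costs a party a seat. The method is also proportional, for a simple reason. Suppose that some party has ratio $r$ after $k$ seats have been filled. Every seat was then won with a ratio of at least $r$, so every party has at least $r$ voters per seat, and the party we started with has $r$ voters to spare. As the parties have no voters in common, the electorate has size $n\ge(k+1)r$. It follows that a party with more than $\ell\cdot\frac{n}{k+1}$ voters holds at least $\ell$ seats.

When voters rank individual candidates, the counterparts of these two properties are \emph{committee monotonicity} and \emph{proportionality for solid coalitions} (PSC). \citet{ALPPR} showed how to obtain both. Their Solid Coalition Refinement (SCR) rule treats each group of voters with a common set of top candidates as a virtual party, and it applies the D'Hondt criterion to smaller and smaller candidate sets until a single new winner remains. Their main theorem (Theorem~5.5 in their paper) states that this rule is committee monotone and satisfies \emph{inclusion PSC} (IPSC), a version of PSC for rankings with ties. The argument above does not apply directly, because virtual parties overlap and their sizes cannot be added.

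\paragraph{Contributions.}
We prove this theorem in full by showing that the run of SCR supplies the disjoint parties that the D'Hondt argument needs. The key is an observation about a single round (Proposition~\ref{prop:rival}). If the new winner represents none of the parties in some collection, then the refinement step that discards the last of them selects a \emph{rival}, which is at least as underrepresented as one of them and shares no voter with any of them. Collecting rivals from round $k$ back to round~$1$ and summing their sizes gives the theorem (Theorem~\ref{thm:main}). The proof relies on no earlier result.

\section{Related Work}

\paragraph{Proportionality of SCR.}
PSC goes back to \citet{Dummett}, and IPSC to \citet{AzizLee}. To prove that SCR satisfies IPSC, \citet{ALPPR} give the voters unit budgets and price each candidate at $\frac{n}{k+1}$. They construct payments inductively under two invariants: no budget is overdrawn, and the members of every underrepresented coalition have paid only for candidates that represent it. The construction has two cases, and both the second invariant and the conclusion are established by contradiction. \citet{KPS} extend SCR to feasibility constraints and follow the same approach for their central inequality. Our proof needs no budgets, prices, or spending invariants. It is direct, and the quota appears only in its last sentence.

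Several ingredients are due to \citet{ALPPR}: the view of coalitions as parties, the restatement of IPSC as a bound on D'Hondt ratios, and the comparison of two coalitions through the ranking of a common voter. They also single out an intermediate refinement step, namely the last one whose ratio exceeds the quota, in order to decide who pays. We select the step by a different criterion, which yields disjointness. The final summation is the classical argument that the D'Hondt method meets lower quota \citep[see][]{BalinskiYoung}.

\paragraph{Other Committee Monotone Rules.}
For strict rankings, PSC and committee monotonicity are also achieved by the reverse sequential rules of \citet{ALPPR}, which \citet{AGL} study further, and by the top-down Phragm\'en method of \citet{Hyman}. The reverse sequential construction has a short analysis, but it can violate IPSC when there are ties \citep{ALPPR}. For rankings with ties, \citet{KKPS} introduce the PACT rule, which satisfies both axioms and, in addition, runs in polynomial time. Its definition combines refinement with payments at a continuum of budget levels.

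\section{Preliminaries}

An election has a set $N$ of $n\ge1$ voters and a set $C$ of $m\ge1$ candidates. A \emph{profile} $R$ gives each voter $i$ a complete and transitive relation $\succsim_i$ on $C$, with strict part $\succ_i$. Such preferences are called \emph{weak}, as ties are allowed. A \emph{committee voting rule} $f$ assigns to each profile $R$ and each $k\in\{1,\dots,m\}$ a set $f(R,k)$ of $k$ candidates.

\subsection{Committee Monotonicity}

The first axiom says that no winner is displaced when a seat is added.

\begin{definition}[Committee monotonicity]
A rule $f$ is \emph{committee monotone} if $f(R,1)\subseteq f(R,2)\subseteq\dots\subseteq f(R,m)$ for each profile $R$.
\end{definition}

\subsection{Proportionality for Solid Coalitions}

Voter $i$ \emph{supports} a set $X\subseteq C$ if $x\succsim_i c$ whenever $x\in X$ and $c\notin X$. A \emph{party} is a pair $(S,X)$ of nonempty sets $S\subseteq N$ and $X\subseteq C$ such that every voter in $S$ supports $X$. (In the literature, $S$ is called a generalized solid coalition supporting $X$.) The party \emph{covers} the candidates in its \emph{periphery}
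\[
  \periph_S(X)=\{c\in C: c\succsim_i x\text{ for some } i\in S \text{ and } x\in X\}.
\]
In particular, it covers all of $X$. If it does not cover $c$, then $x\succ_i c$ for all $i\in S$ and $x\in X$.

\begin{definition}[Inclusion PSC \citep{AzizLee}]
A committee $W$ of size $k$ satisfies \emph{IPSC} if, for each $\ell\in\mathbb N$, every party $(S,X)$ with $X\not\subseteq W$ and $|S|>\ell\cdot\frac{n}{k+1}$ covers at least $\ell$ members of $W$. A rule satisfies IPSC if all its committees do.
\end{definition}

For strict rankings, $\periph_S(X)=X$, and IPSC is PSC with the Droop quota.

\section{The Solid Coalition Refinement Rule}\label{sec:scr}

The SCR rule elects candidates $c_1,\dots,c_m$, one per round, and returns $W_k=\{c_1,\dots,c_k\}$ for the committee size $k$. Let $W_0=\emptyset$. In round $t$, the candidates outside $W_{t-1}$ are \emph{available}, a party $(S,X)$ is \emph{open} if $X$ contains an available candidate, and the \emph{value} of the party is its D'Hondt ratio
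\[
  \rho_t(S,X)=\frac{|S|}{|W_{t-1}\cap\periph_S(X)|+1}.
\]
Round $t$ proceeds as follows.
\begin{enumerate}
  \item Set $D=C$.
  \item While $D$ contains at least two available candidates, choose a party $(S,X)$ of maximum value among the open parties with $X\subsetneq D$, and replace $D$ by $X$.
  \item Elect the available candidate in $D$ as $c_t$.
\end{enumerate}
Ties may be broken in any fixed way that does not depend on $k$.

The rule is well-defined. Indeed, $D$ always contains an available candidate and is supported by some voter $i$. If $D$ contains two available candidates, then deleting one of $i$'s least preferred members of $D$ leaves a set $X\subsetneq D$ for which $(\{i\},X)$ is an open party. So $D$ shrinks until exactly one available candidate is left.\footnote{Allowing empty voter sets would not change the rule, since they have value $0$ and would never be chosen.} Note that $c_t\in D$ throughout round $t$. Moreover, because the committee only grows,
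\begin{equation}\label{eq:back}
  \text{a party that is open in some round is open, with no smaller value, in all earlier rounds.}
\end{equation}

We first show how to find a rival within one round.

\begin{proposition}\label{prop:rival}
Consider round $t$, and let $\A$ be a nonempty set of open parties of value at least $r$, none of which covers $c_t$. Then there is an open party of value at least $r$ that covers $c_t$ and shares no voter with any party in $\A$.
\end{proposition}

\begin{proof}
When the round begins, $D$ includes the candidate set of every party in $\A$. When it ends, $D$ includes none of these sets, as each of them contains an available candidate other than $c_t$. Let $(S,X)$ be the first party chosen in the round such that $X$ includes none of them. This party is open, and it covers $c_t$ because $c_t\in X$.

Just before it was chosen, some $(T,Y)\in\A$ satisfied $Y\subseteq D\setminus\{c_t\}$ and was thus eligible too. Hence $\rho_t(S,X)\ge\rho_t(T,Y)\ge r$.

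Finally, take any $(T,Y)\in\A$ and any $y\in Y\setminus X$. The voters in $S$ weakly prefer $c_t$ to $y$, since they support $X$. The voters in $T$ strictly prefer $y$ to $c_t$, since $(T,Y)$ does not cover $c_t$. So $S\cap T=\emptyset$.
\end{proof}

\begin{example}
Suppose that three voters report $a\succ b\succ c\succ d$, two report $b\succ a\succ c\succ d$, and four report $c\succ a\succ b\succ d$. Round~$1$ passes through the sets $\{a,b,c\}$, $\{a,b\}$, and $\{a\}$, with values $9$, $5$, and $3$. Let $\A$ consist of the party formed by the last four voters and the set $\{c\}$, and let $r=4$. The rival is the party of the five supporters of $\{a,b\}$. The other two chosen parties would not do: the first shares voters with the party in $\A$, and the value of the last is too small.
\end{example}

The theorem now follows by counting voters.

\begin{theorem}[\citealp{ALPPR}]\label{thm:main}
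On all profiles of weak preferences, SCR satisfies both committee monotonicity and IPSC.
\end{theorem}

\begin{proof}
The committees $W_k$ are nested by definition. For IPSC, fix $k$ and a party $(S_0,X_0)$ with $X_0\not\subseteq W_k$. Let $p$ be the number of members of $W_k$ that it covers, and let $r=|S_0|/(p+1)$ be its value in round $k+1$.

Start with $\A=\{(S_0,X_0)\}$. For $t=k,k-1,\dots,1$, if no party in $\A$ covers $c_t$, add to $\A$ the party given by Proposition~\ref{prop:rival}. The proposition applies because, by \eqref{eq:back}, the parties in $\A$ stay open and keep a value of at least $r$ as $t$ decreases. In the end, the parties in $\A$ have pairwise disjoint voter sets and together cover $W_k$.

Assign each member of $W_k$ to the first party, in order of insertion, that covers it. A party $(S,X)$ added for $c_t$ receives only $c_t$ and members of $W_{t-1}\cap\periph_S(X)$, as the later winners were already covered. Since $\rho_t(S,X)\ge r$, it has at least $r$ voters per winner received. The party $(S_0,X_0)$ has $r$ voters for each of its $p$ winners, and $r$ more. Summing over $\A$ yields
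\begin{equation}\label{eq:count}
  n\ge(k+1)\,r.
\end{equation}
Thus, if $|S_0|>\ell\cdot\frac{n}{k+1}$, then $(p+1)r=|S_0|>\ell r$, and so $p\ge\ell$.
\end{proof}

\section{Application to Feasibility Constraints}

The same proof replaces the payment scheme in the work of \citet{KPS}. They are given a nonempty family $\mathcal F$ of feasible candidate sets that is closed under taking subsets. A candidate $c$ is now \emph{available} in round $t$ if $c\notin W_{t-1}$ and $W_{t-1}\cup\{c\}\in\mathcal F$. Their version of SCR is the rule of Section~\ref{sec:scr} with this meaning of availability, run until no candidate is available. The following inequality is their Lemma~1, which they state for matroids.

\begin{corollary}
If SCR under $\mathcal F$ performs a $k$-th round and the party $(S_0,X_0)$ is open in that round, then
\[
  \frac{|S_0|}{|W_k\cap\periph_{S_0}(X_0)|+1}\le\frac{n}{k+1}.
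\]
\end{corollary}

\begin{proof}
As $\mathcal F$ is closed under subsets, an available candidate was available in all earlier rounds, so \eqref{eq:back} still holds. The proofs that the rule is well-defined and of Proposition~\ref{prop:rival} apply word for word. Let $r$ be the left-hand side of the claimed inequality. Then $(S_0,X_0)$ is open and has value at least $r$ in round $k$, which is all that the construction of $\A$ in the proof of Theorem~\ref{thm:main} requires. The same count gives \eqref{eq:count}.
\end{proof}

\section{Conclusions}

SCR is proportional for the same reason as the D'Hondt method. Any party with an unelected candidate and current ratio $r$ extends to a collection of disjoint parties that divide the seats among themselves, with at least $r$ voters per seat and $r$ voters to spare. This argument concerns the axioms only and does not affect the difficulty of computing SCR for weak preferences. It would be interesting to know whether rivals can also guide the design of a polynomial-time rule for weak preferences that has the same two properties and, unlike PACT, uses no budgets.

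\end{document}
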